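\documentclass{article}

\usepackage{amsmath,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{{\sc #1.} }{\hfill $\Box$}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{On the self-trapping of an electron in a quantum antiferromagnet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An electron is coupled with strength $K$ to a quantum Heisenberg
antiferromagnet with small exchange $J$, in any dimension $d$ and for any spin.
We ask a) when it traps itself in a cloud of magnetization, and b) what this
cloud looks like. For a), we prove that when $|K|\sim J^{2/(d+2)}$ the ground
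state energy is given, uniformly in the volume, by a nonlinear variational
problem. There is a self-trapping threshold if $d\geq 2$, and the polarization
jumps at the threshold if $d\geq 3$. For b), we prove that for every fixed
$K\neq 0$ the cloud is a saturated ball, and we find its radius and its energy.
\end{abstract}

\section{Introduction}

The problem studied here has two origins. The first is the physics of magnetic
semiconductors. A conduction electron in an antiferromagnet gains energy by
aligning the spins that it visits. The antiferromagnet resists, and confinement
to the aligned region costs kinetic energy. From this competition de Gennes
\cite{dG} and Nagaev \cite{Nag} predicted that the electron may trap itself in a
magnetized cloud, called a magnetic polaron or \emph{ferron} (see \cite{NagRev}
for a review). The second origin is the theory of the Fr\"ohlich polaron, where
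the analogous prediction of Pekar was proved by Donsker and Varadhan \cite{DV}
and by Lieb and Thomas \cite{LT}. There the medium is a free field. Here it is an
interacting quantum system, whose ground state is not known and whose volume may
be arbitrarily large compared with the cloud.

We work with the Kondo--Heisenberg model, in which one electron with unit hopping
is coupled with strength $K$ to quantum spins with exchange $J>0$. Two questions
are studied, both as $J\to 0$:

\vspace{0.3cm}

a) for which $K$ does the electron trap itself, and with what energy?

\vspace{0.3cm}

b) what is the shape of the fully developed cloud?

\vspace{0.3cm}

For question a) the relevant scale is $|K|=\kappa J^{2/(d+2)}$. We show in
Theorem \ref{th:weak} that the energy, divided by $J^{2/(d+2)}$, converges to
\begin{equation*}
p(\kappa)=\inf_{\|\psi\|_2=1}\int_{\R^d}\left(|\nabla\psi|^2-f(\kappa\psi^2)\right)dx ,
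\end{equation*}
where $f(h)$ is the energy per site gained by the quantum antiferromagnet in a
uniform field $h$. Although $f$ is not explicit, enough is known about it to
conclude (Theorem \ref{th:transition}) that
\begin{equation*}
\text{for }d\geq 2\text{ self-trapping sets in at a positive critical value of }\kappa .
\end{equation*}
For $d\geq 3$ the transition is of first order.

Functionals of this kind, and stability conditions derived from them, have long
been used in physics; see for instance \cite{KYT,NagRev,PS}. They rest on a
product ansatz or on treating the magnetization as a classical field, so they
give no lower bound for the quantum problem. The rigorous results that we know
concern $J=0$, where the ground state is ferromagnetic throughout the sample
\cite{STU} and there is no cloud. We know of no earlier proof of self-trapping
for this model.

For question b) the answer (Theorems \ref{th:hund}, \ref{th:kondo} and
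\ref{th:shape}) is that
\begin{equation*}
\text{for every fixed }K\neq 0\text{ the cloud is a saturated ball of radius }
\sim J^{-1/(d+2)} .
\end{equation*}
The two signs of $K$ behave differently. For Hund coupling, $K<0$, one formula
holds uniformly for all strengths. For Kondo coupling, $K>0$, the electron
carries a bound spin deviation, as in the exact solution of Shastry and Mattis
\cite{SM} for a ferromagnetic background. The radius and the energy then involve
the mass of this composite particle. A similar droplet has been proposed for a
hole in a Mott insulator \cite{Nagaoka,WA}.

As in \cite{LT}, we first confine the electron to a large box and then keep only
block variables of the medium. Our variables are the total spins of mesoscopic
blocks. They commute with each other and they control the exchange energy through
the Legendre transform of $f$. They can also be localized at negligible cost, in
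the way particle numbers are localized in \cite{LS}. For $K>0$ we need in
addition a sum of squares formula and a comparison of paths of the kind used in
\cite{DS}. All the results are of leading order in $J$; the last subsection lists
what they leave open.

\section{Preliminaries on the model and on block spins}

\subsection{The model}

Fix $d\geq 1$ and $S\in\{\frac12,1,\frac32,\dots\}$. Each site $x$ of
$\Lambda=(\Z/L\Z)^d$ carries a spin $\mathbf S_x$ of size $S$, and $\mathcal S$
is the Hilbert space of all these spins. For $A\subset\Lambda$ put
\begin{equation*}
W_A=\sum_{\{x,y\}\subset A,\ |x-y|=1}\mathbf S_x\cdot\mathbf S_y,\qquad
\mathbf S_A=\sum_{x\in A}\mathbf S_x,\qquad
w_A(h)=\min\operatorname{spec}(W_A-hS^3_A),
\end{equation*}
and $w_A=w_A(0)$. A state is a function $\Psi:\Lambda\to\C^2\otimes\mathcal S$.
The position of the electron is $X$, its Pauli matrices are $\sigma$, and
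\begin{equation*}
\langle\Psi,-\Delta\Psi\rangle=\|\nabla\Psi\|^2
=\sum_{\{x,y\},\ |x-y|=1}\|\Psi(x)-\Psi(y)\|^2 .
\end{equation*}
The Hamiltonian and its ground state energy are
\begin{equation*}
H=-\Delta+K\,\sigma\cdot\mathbf S_X+J(W_\Lambda-w_\Lambda),\qquad
E=\min\operatorname{spec}H .
\end{equation*}
Recall that $\sigma$ coupled to a spin $j>0$ has the eigenvalues $j$ and
$-(j+1)$. We call $\Psi$ \emph{uniform} if $\|\Psi\|=1$ and $\|\Psi(x)\|$ does
not depend on $x$. Every normalized state of definite total momentum is uniform,
so there is always a uniform ground state.

We set
\begin{equation*}
R=J^{-1/(d+2)} .
\end{equation*}
\emph{All limits are taken as $R\to\infty$ and $L/R\to\infty$, with no other
relation between $L$ and $R$.} In particular one may let $L\to\infty$ first.
Constants $C,c$ never depend on $R$ or $L$, nor on the parameters $\ell$ and $M$
introduced below. Terms $o(1)$ may depend on $M$.

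Choose any integer $\ell=\ell(R)$ with $R^{3/4}\leq\ell=o(R)$. Partition
$\Lambda$ into boxes $b$, called \emph{blocks}, with sides between $\ell$ and
$2\ell$. The total spin $j_b\geq 0$ of a block is defined by
$\mathbf S_b^2=j_b(j_b+1)$. The operators $X$ and $j_b$ all commute.

\subsection{The antiferromagnet in a field}

Removing a bond changes the energy by at most $S(S+1)$. Tiling a large box with
copies of a smaller one therefore shows that there is a function $e(h)$ such
that, uniformly in $h$,
\begin{equation}
\bigl|w_b(h)-|b|\,e(h)\bigr|\leq C|b|/\ell  \label{box}
\end{equation}
for all boxes with sides at least $\ell$. Large tori have the same limiting
energy per site. Define
\begin{equation*}
f(h)=e(0)-e(h),\qquad B=dS^2-e(0),\qquad
g(m)=\sup_{h\geq0}\,(hm-f(h))\quad(0\leq m\leq S).
\end{equation*}
Thus $g(m)$ is the energy per site needed to produce the magnetization $m$. The
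N\'eel state shows that $B\geq 2dS^2$.

We use one deep fact about the antiferromagnet. It is Gaussian domination
\cite{DLS,KLS} in the special case of a constant field: for even $L\geq4$,
\begin{equation}
w_\Lambda(h)\geq w_\Lambda-\frac{h^2}{8d}\,|\Lambda| .  \label{gauss}
\end{equation}

\begin{lemma}
\label{lem:fg}
The function $f$ is even, convex and $S$-Lipschitz, with
$0\leq f(h)\leq h^2/8d$, and $f(h)=Sh-B$ for $h\geq4dS$. The function $g$ is
Lipschitz, with $g(0)=0$, $g(S)=B$ and $g(m)\geq 2dm^2$. For $h\geq0$ we have
$f(h)=\max_{0\leq m\leq S}(hm-g(m))$.
\end{lemma}

\begin{proof}
The functions $w_\Lambda(h)/|\Lambda|$ are even, concave and $S$-Lipschitz, and
(\ref{gauss}) gives the quadratic bound. On a multiplet of two spins with total
spin $j\leq 2S$, the least value of
$\mathbf S_x\cdot\mathbf S_y-2S(S^3_x+S^3_y)$ is $\frac12j(j+1)-S(S+1)-2Sj$.
This is minimal at $j=2S$. Summing over bonds, we see that the fully polarized
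state is a ground state for $h\geq4dS$. Hence the supremum defining $g$ may be
restricted to $h\leq4dS$. The remaining claims follow by Legendre duality.
\end{proof}

\medskip
The next lemma is the reason why the volume plays no role.

\begin{lemma}
\label{lem:cut}
Let $Q$ be a union of blocks. Then
\begin{equation}
W_\Lambda-w_\Lambda\geq\sum_{b\subset Q}|b|\,g(j_b/|b|)-C|Q|/\ell . \label{cutlow}
\end{equation}
If in a normalized state the spins outside $Q$ are in a ground state of
$W_{\Lambda\setminus Q}$, then
\begin{equation}
\langle W_\Lambda-w_\Lambda\rangle\leq
\sum_{b\subset Q}\bigl(\langle W_b\rangle-|b|e(0)\bigr)+C|Q|/\ell
\leq B|Q|+C|Q|/\ell .  \label{cutup}
\end{equation}
\end{lemma}

\begin{proof}
The operator $W_\Lambda$ differs from $W_{\Lambda\setminus Q}+\sum_{b\subset Q}W_b$
by at most $C|Q|/\ell$ in norm. By (\ref{box}),
$|w_\Lambda-w_{\Lambda\setminus Q}-|Q|e(0)|\leq C|Q|/\ell$. This gives
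(\ref{cutup}), because $\mathbf S_x\cdot\mathbf S_y\leq S^2$. Since $W_b$ is
rotation invariant, its spectrum on $\{j_b=j\}$ is attained on vectors with
$S^3_b=j$. On this sector we thus have $W_b\geq w_b(h)+hj$ for all $h$. Use
(\ref{box}) and optimize over $h$ to get (\ref{cutlow}).
\end{proof}

\subsection{From quantum states to classical profiles}

Put $\tau=R^{-1/20}$, so that $1/|b|\leq\tau$. We split a state into pieces in
which the electron is confined and the nearby block spins are almost sharp. Sets
of diameter $O(R)$ in $\Lambda$ are regarded as subsets of $\Z^d$.

\begin{lemma}
\label{lem:dec}
Fix $M\geq1$ and let $\Psi$ be uniform. There is a finite family of states
$\Phi_i$, of unions of blocks $Q_i$, and of functions $m_i:\Z^d\to[0,S]$ with the
following properties. The set $Q_i$ has diameter at most $CMR$ and contains all
sites within distance $MR$ of the support of $\Phi_i$. The function $m_i$ is
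constant on blocks and vanishes outside $Q_i$. Moreover:

i) for $b\subset Q_i$, all the vectors $\Phi_i(x)$, and the vectors
$(\sigma\cdot\mathbf S_x)\Phi_i(x)$ with $x\in b$, lie in the spectral subspace
$V_{i,b}$ on which $\bigl|j_b/|b|-m_i(b)\bigr|\leq2\tau$;

ii) $\sum_i\langle\Phi_i,O\Phi_i\rangle=\langle\Psi,O\Psi\rangle$ if
$O=\sigma\cdot\mathbf S_X$, or if $O$ is a function of $X$ and of the $j_b$;

iii) $R^2\sum_i\|\nabla\Phi_i\|^2\leq R^2\|\nabla\Psi\|^2+CM^{-2}+o(1)$;

iv) $\sum_i\|\Phi_i\|^2R^{-d}\sum_xg(m_i(x))\leq
R^2J\langle\Psi,(W_\Lambda-w_\Lambda)\Psi\rangle+o(1)$.
\end{lemma}

\begin{proof}
\textbf{Step 1} (position). Take a real function $\zeta$ supported in
$\{|x|\leq MR\}$, with $\|\zeta\|=1$ and $\|\nabla\zeta\|^2\leq C(MR)^{-2}$. For
$z\in\Lambda$ put $\Psi_z(x)=\zeta(x-z)\Psi(x)$. Expanding the squares gives
\begin{equation*}
\sum_z\|\nabla\Psi_z\|^2\leq\|\nabla\Psi\|^2+C(MR)^{-2}.
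\end{equation*}
Let $Q_z$ be the union of the blocks that meet $\{|x-z|\leq2MR\}$.

\textbf{Step 2} (block spins). Let $\hat\jmath_b$ be the total spin of the block
$b$ together with the electron. It commutes with every $j_{b'}$ and with
$\sigma\cdot\mathbf S_x$ for $x\in b$, and $|\hat\jmath_b-j_b|=1/2$. Put
$j_b(x)=\hat\jmath_b$ if $x\in b$, and $j_b(x)=j_b$ otherwise. Take a smooth real
$\chi$ supported in $[-1,1]$ with $\sum_{n\in\Z}\chi(s-n)^2=1$. For a family of
integers $k=(k_b)_{b\subset Q_z}$ define
\begin{equation*}
\chi_k(x)=\prod_{b\subset Q_z}\chi\left(\frac{j_b(x)}{\tau|b|}-k_b\right),\qquad
\Phi_{z,k}(x)=\chi_k(x)\Psi_z(x).
\end{equation*}
The index $i$ is the pair $(z,k)$, and $Q_i=Q_z$. Let $m_i(b)$ be the point of
$[0,S]$ nearest to $\tau k_b$. Properties i) and ii) follow from the commutation
relations just stated and from $\sum_k\chi_k(x)^2=1$. For iv), apply
(\ref{cutlow}) with $Q=Q_z$ to each $\Psi_z$. Then use i), the Lipschitz property
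of $g$ and $R^2J=R^{-d}$. The error is at most $CM^d(\ell^{-1}+\tau)$.

\textbf{Step 3} (cost of the second localization). A bond $\{x,y\}$ contributes
\begin{equation*}
2\operatorname{Re}\Bigl\langle\Psi_z(x),
\Bigl(1-\sum_k\chi_k(x)\chi_k(y)\Bigr)\Psi_z(y)\Bigr\rangle
\end{equation*}
to $\sum_k\|\nabla\Phi_{z,k}\|^2-\|\nabla\Psi_z\|^2$. This vanishes if $x$ and
$y$ are in the same block. If $x\in b$ and $y\in b'\neq b$, then
$\sum_k\chi_k(x)\chi_k(y)=A_bA_{b'}$, where
\begin{equation*}
A_b=\sum_{n}\chi\Bigl(\frac{\hat\jmath_b}{\tau|b|}-n\Bigr)
\chi\Bigl(\frac{j_b}{\tau|b|}-n\Bigr)
=1-\frac12\sum_n\Bigl[\chi\Bigl(\frac{\hat\jmath_b}{\tau|b|}-n\Bigr)
-\chi\Bigl(\frac{j_b}{\tau|b|}-n\Bigr)\Bigr]^2 .
\end{equation*}
Hence $\|1-A_bA_{b'}\|\leq C\tau^{-2}\ell^{-2d}$. Since $\Psi$ is uniform, the
electron is on the boundary of a block with probability at most $C/\ell$. After
summing over $z$ the cost is at most
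$C\tau^{-2}\ell^{-2d-1}\leq CR^{1/10-9/4}=o(R^{-2})$. This proves iii).
\end{proof}

\medskip
Note that on $V_{i,b}$ we have
\begin{equation}
|\sigma\cdot\mathbf S_b|\leq j_b+1\leq|b|\,(m_i(b)+3\tau).  \label{blockbound}
\end{equation}

The classical problem to which we shall reduce is the following. For $D>0$,
$\kappa\geq0$, real $\psi\in H^1(\R^d)$ and measurable $m:\R^d\to[0,S]$, let
\begin{equation*}
\cF_{D,\kappa}(\psi,m)=D\int|\nabla\psi|^2+\kappa\int(S-m)\psi^2
+\|\psi\|_2^2\int g(m),
\end{equation*}
and let $F_D(\kappa)$ be its infimum over all $m$ and all $\psi$ with
$\|\psi\|_2=1$. Minimizing first over $m$ gives, by Lemma \ref{lem:fg},
\begin{equation}
F_1(\kappa)=\kappa S+p(\kappa),\qquad
p(\kappa)=\inf_{\|\psi\|_2=1}\int\left(|\nabla\psi|^2-f(\kappa\psi^2)\right). \label{p}
\end{equation}

\begin{lemma}
\label{lem:cont}
Let $\cQ(\Phi)=\|\nabla\Phi\|^2+\langle\Phi,(a+a'\sigma\cdot\mathbf S_X)\Phi\rangle$,
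where the real numbers $a,a'$ may depend on $R$. Let $\Psi$ be uniform and assume
that
\begin{equation*}
\cE:=R^2\bigl(\cQ(\Psi)+J\langle\Psi,(W_\Lambda-w_\Lambda)\Psi\rangle\bigr)
\end{equation*}
is bounded above. Fix $D,\kappa,M$, and suppose that there are nonnegative
$u_i\in\ell^2(\Z^d)$ such that
\begin{gather}
\sum_i\sum_x\bigl|u_i(x)^2-\|\Phi_i(x)\|^2\bigr|=o(1),  \label{H1}\\
\sum_i\Bigl(DR^2\|\nabla u_i\|^2+\kappa\sum_x(S-m_i(x))u_i(x)^2\Bigr)
\leq R^2\sum_i\cQ(\Phi_i)+o(1).  \label{H2}
\end{gather}
Put $\tilde m_i(y)=m_i(\lfloor Ry\rfloor)$ and
$\rho_i(y)=R^d\|\Phi_i(\lfloor Ry\rfloor)\|^2$. Then there are continuous
nonnegative $\psi_i\in H^1(\R^d)$ with
\begin{equation}
\sum_i\|\psi_i^2-\rho_i\|_1=o(1),\qquad
\sum_i\cF_{D,\kappa}(\psi_i,\tilde m_i)\leq\cE+CM^{-2}+o(1).  \label{classical}
\end{equation}
In particular $\cE\geq F_D(\kappa)-CM^{-2}-o(1)$.
\end{lemma}

\begin{proof}
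By ii) and iii),
\begin{equation}
R^2\sum_i\cQ(\Phi_i)\leq R^2\cQ(\Psi)+CM^{-2}+o(1).  \label{sumQ}
\end{equation}
So (\ref{H2}) gives $\sum_i\|\nabla u_i\|^2=O(R^{-2})$. Let
$\psi_i^0(y)=R^{d/2}u_i(\lfloor Ry\rfloor)$, and let $\psi_i$ be its convolution
with $R^d\one_{[0,1/R]^d}$. Then $\|\nabla\psi_i\|_2\leq R\|\nabla u_i\|$ and
$\|\psi_i-\psi_i^0\|_2\leq C\|\nabla u_i\|$. By the Cauchy--Schwarz inequality
$\sum_i\|\psi_i^2-(\psi_i^0)^2\|_1=o(1)$, and (\ref{H1}) gives the first claim.
For the second, add (\ref{H2}) and iv) and use (\ref{sumQ}). Replacing $u_i^2$
and $\|\Phi_i\|^2$ by the corresponding expressions in $\psi_i$ costs $o(1)$,
because $0\leq m_i\leq S$ and $\int g(\tilde m_i)\leq CM^d$. The last claim
follows since $\sum_i\|\psi_i\|_2^2\to1$.
\end{proof}

\section{A weakly coupled electron has a self-trapping threshold}

\subsection{The limit of the energy}

\begin{theorem}
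\label{th:weak}
Fix $\kappa\geq0$ and let $K=\pm\kappa R^{-2}$, with either sign. Then
\begin{equation*}
\lim R^2E=p(\kappa).
\end{equation*}
\end{theorem}

\begin{proof}
\textbf{Step 1} (upper bound). Let $\psi\in C_c^\infty(\R^d)$ with
$\|\psi\|_2=1$. Give the electron the wave function
$u(x)=c_RR^{-d/2}\psi(x/R)$, where the normalization $c_R$ tends to $1$, and the
spin $\sigma^3=\mp1$. Let $Q$ be the union of the blocks that meet the support of
$u$. In each block $b\subset Q$ pick a site $x_b$, set
$h_b=\kappa\psi(x_b/R)^2$, and put the spins in a ground state of
$W_b-h_bS^3_b$. Put the other spins in a ground state of $W_{\Lambda\setminus Q}$.
Since $\ell=o(R)$,
\begin{equation*}
R^2K\langle\sigma\cdot\mathbf S_X\rangle=-R^{-d}\sum_{b\subset Q}h_b\langle S_b^3\rangle+o(1).
\end{equation*}
By (\ref{cutup}) and (\ref{box}),
\begin{equation*}
R^2E\leq\int|\nabla\psi|^2-R^{-d}\sum_{b\subset Q}|b|f(h_b)+o(1)
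\longrightarrow\int\left(|\nabla\psi|^2-f(\kappa\psi^2)\right).
\end{equation*}
The functional is continuous on $H^1$, so $\limsup R^2E\leq p(\kappa)$.

\textbf{Step 2} (averaging over blocks). Let
\begin{equation}
\cQ(\Phi)=\|\nabla\Phi\|^2+\kappa R^{-2}\langle\Phi,(S\pm\sigma\cdot\mathbf S_X)\Phi\rangle ,
\label{Qweak}
\end{equation}
and let $\Psi$ be any uniform state for which $\cE$ is bounded above. We claim
that (\ref{H1}) and (\ref{H2}) hold with $D=1$ and $u_i(x)=\|\Phi_i(x)\|$. The
first is trivial, and $\|\nabla u_i\|\leq\|\nabla\Phi_i\|$.

Let $\bar\Phi_i(x)$ be the mean of $\Phi_i$ over the block containing $x$. The
Poincar\'e inequality gives $\|\Phi_i-\bar\Phi_i\|\leq C\ell\|\nabla\Phi_i\|$. On
a block $b\subset Q_i$ the mean is a single vector of $V_{i,b}$. So by
(\ref{blockbound})
\begin{equation*}
\Bigl|\sum_{x\in b}\langle\bar\Phi_i(x),\sigma\cdot\mathbf S_x\bar\Phi_i(x)\rangle\Bigr|
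\leq(m_i(b)+3\tau)\sum_{x\in b}u_i(x)^2 .
\end{equation*}
Therefore
\begin{equation*}
|\langle\Phi_i,\sigma\cdot\mathbf S_X\Phi_i\rangle|\leq\sum_xm_i(x)u_i(x)^2
+3\tau\|\Phi_i\|^2+C\ell\|\nabla\Phi_i\|\,\|\Phi_i\| .
\end{equation*}
The bound on $\cE$ gives $\|\nabla\Psi\|^2=O(R^{-2})$, and then iii) gives
$\sum_i\|\nabla\Phi_i\|^2=O(R^{-2})$. The error terms thus add up to
$O(\tau+\ell/R)=o(1)$, which proves (\ref{H2}).

\textbf{Step 3} (conclusion). For a uniform ground state, $\cE=R^2E+\kappa S$,
which is bounded above by Step 1. Lemma \ref{lem:cont} and (\ref{p}) give
$\liminf R^2E\geq p(\kappa)-CM^{-2}$, and $M$ is arbitrary.
\end{proof}

\subsection{The transition}

The natural order parameter is the polarization of the spin on which the electron
sits, measured along the favoured direction:
\begin{equation*}
\Pi=-\operatorname{sgn}(K)\,\langle\sigma\cdot\mathbf S_X\rangle .
\end{equation*}

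\begin{theorem}
\label{th:transition}
There is $\kappa_c=\kappa_c(d,S)<\infty$ such that $p(\kappa)=0$ for
$\kappa\leq\kappa_c$ and $p(\kappa)<0$ for $\kappa>\kappa_c$. If $d\geq2$, then
$\kappa_c>0$. Let $K=\pm\kappa R^{-2}$ and take arbitrary ground states of $H$.

a) If $0<\kappa<\kappa_c$, then $\Pi\to0$.

b) If $\kappa>\kappa_c$, then $\liminf\Pi\geq|p(\kappa)|/(\kappa-\kappa_c)>0$.

c) If $d\geq3$, there is $c>0$ such that $\liminf\Pi\geq c$ for every
$\kappa>\kappa_c$.
\end{theorem}

\begin{proof}
\textbf{Step 1} (the threshold). The function $p$ is Lipschitz, concave and
nonincreasing. Also $p(0)=0$, as one sees by spreading $\psi$. Since
$f(h)\geq Sh-B$, any compactly supported $\psi$ gives $p(\kappa)\leq C-\kappa S$.
This proves the existence of $\kappa_c<\infty$.

By Lemma \ref{lem:fg}, $f(h)\leq C|h|^q$ for $1\leq q\leq2$. Write
$T=\int|\nabla\psi|^2$ and $V=\int f(\kappa\psi^2)$, where $\|\psi\|_2=1$. If in
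addition $q(d-2)\leq d$, the Gagliardo--Nirenberg inequality gives
\begin{equation}
V\leq C\kappa^q\,T^{d(q-1)/2}.  \label{GN}
\end{equation}
For $d\geq2$ we may take $q=1+2/d$. Then $V\leq T$ for small $\kappa$, so
$\kappa_c>0$.

\textbf{Step 2} (the order parameter). Use a ground state at $\kappa$ as a trial
state at $\kappa'$. By Theorem \ref{th:weak}, every limit point $\Pi_*$ of $\Pi$
satisfies
\begin{equation*}
p(\kappa')\leq p(\kappa)-(\kappa'-\kappa)\Pi_*\qquad\text{for all }\kappa'\geq0 .
\end{equation*}
Taking $\kappa'$ on both sides of $\kappa$ proves a). Taking $\kappa'=\kappa_c$
proves b).

\textbf{Step 3} (the jump). Let $d\geq3$ and $\kappa_c<\kappa_1<2\kappa_c$.
Choose $\psi$ with $T<V$ at $\kappa_1$. For $q=\min\{2,d/(d-2)\}$ the power of
$T$ in (\ref{GN}) exceeds one. Hence $V>T\geq c_1>0$, with $c_1$ independent of
$\kappa_1$. For $\kappa>\kappa_1$, convexity gives
$f(\kappa h)\geq(\kappa/\kappa_1)f(\kappa_1h)$, so that
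\begin{equation*}
p(\kappa)\leq T-\frac{\kappa}{\kappa_1}V\leq-c_1\Bigl(\frac{\kappa}{\kappa_1}-1\Bigr).
\end{equation*}
Let $\kappa_1\downarrow\kappa_c$. Then b) gives c) with $c=c_1/\kappa_c$.
\end{proof}

\begin{remark}
In dimension one the threshold depends on the low field behaviour of the chain.
If $f(h)\geq ch^2$ near $0$, then spreading $\psi$ shows that $\kappa_c=0$. If
$f$ vanishes near $0$, as it does in the presence of a spin gap, then
$f(h)\leq C|h|^3$ and (\ref{GN}) with $q=3$ gives $\kappa_c>0$.
\end{remark}

\section{A strongly coupled electron saturates a ball}

Let $\lambda$ be the first Dirichlet eigenvalue of the unit ball of $\R^d$ and
let $\omega_d$ be its volume. Define
\begin{equation*}
F_D(\infty)=\min_{r>0}\left(\frac{D\lambda}{r^2}+B\omega_dr^d\right)
=\frac{d+2}{2}\,B\omega_d\,r_D^d,\qquad
r_D=\left(\frac{2D\lambda}{dB\omega_d}\right)^{1/(d+2)}.
\end{equation*}
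We shall use the Faber--Krahn inequality together with its stability \cite{BDV}.
If $\Omega\subset\R^d$ is open and has finite measure, and $\lambda_1(\Omega)$ is
its first Dirichlet eigenvalue, then
\begin{equation}
|\Omega|^{2/d}\lambda_1(\Omega)-\omega_d^{2/d}\lambda\geq
c\,\inf_{\cB}\left(\frac{|\Omega\triangle\cB|}{|\Omega|}\right)^2,  \label{FK}
\end{equation}
where $\cB$ ranges over the balls of volume $|\Omega|$. For $d=1$ this is
elementary, since $\lambda_1$ is determined by the longest component.

\begin{lemma}
\label{lem:ball}
We have $F_D(\kappa)\uparrow F_D(\infty)$ as $\kappa\to\infty$. Moreover, for
every $\varepsilon>0$ there are $\delta>0$ and $\kappa_0$ with the following
property. Let $\kappa\geq\kappa_0$, let $\psi\geq0$ be continuous with
$\|\psi\|_2=1$, and assume that
$\cF_{D,\kappa}(\psi,m)\leq F_D(\infty)+\delta$. Then there is an open ball $\cB$
of radius $r_D$ such that
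\begin{equation*}
\|m-S\one_{\cB}\|_2\leq\varepsilon,\qquad\int_{\R^d\setminus\cB}\psi^2\leq\varepsilon .
\end{equation*}
\end{lemma}

\begin{proof}
Taking the Dirichlet ground state of a ball $\cB$ of radius $r_D$ and
$m=S\one_\cB$ shows that $F_D(\kappa)\leq F_D(\infty)$. By density, the infimum
defining $F_D(\kappa)$ may be restricted to continuous $\psi\geq0$.

Consider a sequence of such $(\psi,m)$, with $\|\psi\|_2=1$ and
$\kappa\to\infty$, along which $\cF_{D,\kappa}$ is bounded. Put
$s=\kappa^{-1/4}$ and $\Omega=\{\psi>s\}$. Then
$\int_\Omega(S-m)\leq C\kappa^{-1/2}$. Hence $\int_\Omega g(m)=B|\Omega|+o(1)$,
and $|\Omega|$ is bounded. The set $\{m>S/2\}$ has bounded measure, because
$g(m)\geq2dm^2$, and its complement carries mass $O(1/\kappa)$ for $\psi^2$.
Therefore $\int_{\Omega^c}\psi^2\to0$ and $\|(\psi-s)_+\|_2\to1$. Since
$(\psi-s)_+\in H^1_0(\Omega)$, we obtain
\begin{equation*}
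\cF_{D,\kappa}(\psi,m)\geq D\lambda_1(\Omega)+B|\Omega|+2d\int_{\Omega^c}m^2-o(1).
\end{equation*}
By (\ref{FK}) the right side is at least $F_D(\infty)-o(1)$. This proves the
first claim.

If the left side tends to $F_D(\infty)$, then $|\Omega|\to\omega_dr_D^d$ and
$\int_{\Omega^c}m^2\to0$. By (\ref{FK}), $|\Omega\triangle\cB|\to0$ for suitable
balls $\cB$ of radius $r_D$. So $\|m-S\one_\cB\|_2\to0$. Also
$\int_{\cB^c}\psi^2\to0$, because $\psi$ is bounded in $L^q$ for some $q>2$. The
second claim follows by contradiction.
\end{proof}

\subsection{The case of Hund coupling}

\begin{theorem}
\label{th:hund}
We have
\begin{equation*}
\lim\ \sup_{K\leq0}\,\bigl|R^2(E+|K|S)-F_1(|K|R^2)\bigr|=0 .
\end{equation*}
In particular, if $K<0$ and $|K|R^2\to\infty$, for instance if $K$ is fixed, then
\begin{equation*}
E=-|K|S+(F_1(\infty)+o(1))\,J^{2/(d+2)}.
\end{equation*}
\end{theorem}

\begin{proof}
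Since $S-\sigma\cdot\mathbf S_X\geq0$, the quantity $R^2(E+|K|S)$ is a
nondecreasing function of $\kappa=|K|R^2$. By Theorem \ref{th:weak} it converges
pointwise to the continuous function $F_1$. In view of Lemma \ref{lem:ball}, the
convergence is uniform on $[0,\infty)$ once we know that
\begin{equation*}
\limsup\ \sup_{K\leq0}R^2(E+|K|S)\leq F_1(\infty).
\end{equation*}
To see this, take $\psi$ smooth and supported in a ball of radius $r_1$, and
define $u$ and $Q$ as in the proof of Theorem \ref{th:weak}. Let the electron and
all the spins in $Q$ point up, and put the other spins in a ground state of
$W_{\Lambda\setminus Q}$. Then $\sigma\cdot\mathbf S_X=S$ exactly. By
(\ref{cutup}) the energy is at most
$-|K|S+R^{-2}(\int|\nabla\psi|^2+B\omega_dr_1^d+o(1))$, uniformly in $K$. Now
optimize over $\psi$.
\end{proof}

\subsection{The case of Kondo coupling}

In this subsection $K>0$ is fixed, and constants may depend on it. For $\mu>0$
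let $G=(-\Delta+\mu)^{-1}$ on $\Z^d$. Its kernel $G(x-y)$ is strictly positive,
and $\sum_xG(x)=1/\mu$. There is exactly one $\mu>0$ such that
\begin{equation}
K\left(G(0)+\frac{2S}{\mu}\right)=1,  \label{mu}
\end{equation}
since the left side decreases from $\infty$ to $0$. With this $\mu$ define
\begin{equation*}
\epsilon_K=KS-\mu,\qquad D_K=\frac{2S}{2S+\mu^2\sum_xG(x)^2}.
\end{equation*}
These describe the bottom $\epsilon_K+D_K|k|^2$ of the bound state band in a
ferromagnetic background, as in \cite{SM}.

\begin{theorem}
\label{th:kondo}
For fixed $K>0$,
\begin{equation*}
E=\epsilon_K+(F_{D_K}(\infty)+o(1))\,J^{2/(d+2)}.
\end{equation*}
\end{theorem}

We need some notation and two lemmas. Put
\begin{equation*}
\theta=\frac{2S}{2S+1},\qquad\gamma=(2S+1)K,\qquad
P_x=\frac{S-\sigma\cdot\mathbf S_x}{2S+1},
\end{equation*}
\begin{equation*}
N=\gamma^2\Bigl((1-\theta)\sum_xG(x)^2+\frac{\theta}{\mu^2}\Bigr),
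\qquad\text{so that}\qquad D_K=\frac{\gamma^2\theta}{N\mu^2}.
\end{equation*}
Each $P_x$ is a projection, and we write $(P\Phi)(x)=P_x\Phi(x)$. The form of
$-\Delta+K\sigma\cdot\mathbf S_X-\epsilon_K$ is
\begin{equation}
\cQ(\Phi)=\|\nabla\Phi\|^2+\mu\|\Phi\|^2-\gamma\|P\Phi\|^2 .  \label{Qkondo}
\end{equation}
Let $\phi=(\phi_y)$ satisfy $P_y\phi_y=\phi_y$ and have support of diameter
$O(R)$. We extend it by zero to $\Z^d$ and set
\begin{equation*}
v_y=\|\phi_y\|,\qquad
q(y,y')=\theta v_y^2+\theta v_{y'}^2-2\operatorname{Re}\langle\phi_y,\phi_{y'}\rangle
\quad(y\neq y').
\end{equation*}
Equation (\ref{mu}) says that $\gamma G(0)+\gamma\theta\sum_{x\neq0}G(x)=1$.
Consequently
\begin{equation}
\|\phi\|^2-\gamma\langle\phi,G\phi\rangle=\frac\gamma2\sum_{y\neq y'}G(y-y')\,q(y,y').
\label{BS}
\end{equation}

\begin{lemma}
\label{lem:q}
We have $q(y,y')\geq\theta(v_y-v_{y'})^2$. For every block $b$,
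\begin{equation}
\frac1{|b|}\sum_{y\neq y'\in b}q(y,y')\leq
C\ell^2\sum_{y\neq y'\in b,\ |y-y'|\leq2}q(y,y').  \label{paths}
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1} ($q$ is a square). Realize the spin at $y$ as the symmetric
subspace of $2S$ spins one half, labelled $(y,\alpha)$. Let $p_{y\alpha}$ be the
projection on the singlet formed by $(y,\alpha)$ and the electron. Then
$P_y=\frac2{2S+1}\sum_\alpha p_{y\alpha}$. By symmetry in $\alpha$, the vectors
$\xi_y=\sqrt{2\theta}\,p_{y1}\phi_y$ satisfy
\begin{equation*}
\|\xi_y\|=v_y,\qquad
\langle\phi_y,\phi_{y'}\rangle=2\theta\langle\xi_y,\xi_{y'}\rangle\quad(y\neq y').
\end{equation*}
Let $U_{yy'}$ exchange $(y,1)$ and $(y',1)$. The antisymmetrizer of three spins
one half vanishes, and this is the identity $2p_{y1}p_{y'1}=U_{yy'}p_{y'1}$.
Hence
\begin{equation*}
q(y,y')=\theta\,\|\xi_y-U_{yy'}\xi_{y'}\|^2 ,
\end{equation*}
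which gives the first claim. If $\phi_y$ or $\phi_{y'}$ is zero, that claim is
trivial.

\textbf{Step 2} (a triangle inequality). Let $y_0,\dots,y_k$ be distinct sites.
Write $\xi_n=\xi_{y_n}$ and $s_n=U_{y_{n-1}y_n}$, so that
$s_ns_{n+1}s_n=U_{y_{n-1}y_{n+1}}$. Put
\begin{equation*}
a_n=\|\xi_n-s_n\xi_{n-1}\|,\qquad a_n'=\|\xi_{n+1}-s_ns_{n+1}s_n\xi_{n-1}\|,
\end{equation*}
and let $a$, $a'$ be their sums. Then
$\|\xi_{n+1}-s_ns_{n+1}\xi_n\|\leq a_n+a_n'$. With $\pi=s_{k-1}\cdots s_1$, the
commutation of disjoint transpositions gives
\begin{equation*}
(s_{k-1}s_k)(s_{k-2}s_{k-1})\cdots(s_1s_2)=\pi\,s_k\cdots s_2 .
\end{equation*}
So $\|\xi_k-\pi s_k\cdots s_2\xi_1\|\leq a+a'$. Since
$\|\xi_k-s_k\cdots s_2\xi_1\|\leq a$, we get $\|\pi^{-1}\xi_k-\xi_k\|\leq2a+a'$.
Finally $U_{y_0y_k}=\pi^{-1}s_k\cdots s_1$, and therefore
\begin{equation*}
\|\xi_k-U_{y_0y_k}\xi_0\|\leq3a+a'.
\end{equation*}

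\textbf{Step 3} (summation). Join each pair of sites of $b$ by the lattice path
that adjusts one coordinate after another. Its length is at most $C\ell$, so by
Step 2
\begin{equation*}
q(y_0,y_k)\leq C\ell\sum_n\bigl(q(y_{n-1},y_n)+q(y_{n-1},y_{n+1})\bigr).
\end{equation*}
Each bond lies on at most $C\ell|b|$ of these paths. This proves (\ref{paths}).
\end{proof}

\begin{lemma}
\label{lem:dressed}
Let $\Phi$ have support of diameter $O(R)$. Put $\phi=P\Phi$ and
$u=\sqrt N\,\mu Gv$. Then
\begin{equation}
\cQ(\Phi)\geq D_K\|\nabla u\|^2,\qquad\|u-\sqrt Nv\|^2\leq C\cQ(\Phi), \label{mass}
\end{equation}
and for every $\delta>0$ there is $C_\delta$ such that
\begin{equation}
\sum_x\bigl|u(x)^2-\|\Phi(x)\|^2\bigr|\leq\delta\|\Phi\|^2+C_\delta\cQ(\Phi). \label{density}
\end{equation}
\end{lemma}

\begin{proof}
Regard $\Phi$ as a function on $\Z^d$. Completing the square and using (\ref{BS})
gives
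\begin{equation}
\cQ(\Phi)=\|(-\Delta+\mu)^{1/2}(\Phi-\gamma G\phi)\|^2
+\frac{\gamma^2}2\sum_{y\neq y'}G(y-y')q(y,y').  \label{sos}
\end{equation}
By the Fourier transform,
\begin{equation}
\frac12\sum_{y,y'}G(y-y')(v_y-v_{y'})^2
=\Bigl\langle v,\frac{-\Delta}{\mu(\mu-\Delta)}\,v\Bigr\rangle .  \label{fourier}
\end{equation}
The right side is at least $\|\nabla Gv\|^2$, and also at least
$\mu^{-1}\|\mu Gv-v\|^2$. With Lemma \ref{lem:q} this proves (\ref{mass}).

For (\ref{density}), put $\beta(x)=(1-\theta)G(x)^2+\theta G(x)/\mu$, so that
$\gamma^2\sum_x\beta(x)=N$. By the definition of $q$,
\begin{equation*}
\|(G\phi)(x)\|^2=\sum_y\beta(x-y)v_y^2-\frac12\sum_{y\neq y'}G(x-y)G(x-y')q(y,y').
\end{equation*}
Let $q_z=\sum_yq(y,y+z)$. Lemma \ref{lem:q} gives
$\sum_y|v_{y+z}^2-v_y^2|\leq C\|v\|\sqrt{q_z}$, and so
\begin{equation*}
\sum_x\bigl|\gamma^2\|(G\phi)(x)\|^2-Nv_x^2\bigr|\leq
C\sum_{z\neq0}\Bigl(\beta(z)\|v\|\sqrt{q_z}+(G*G)(z)\,q_z\Bigr).
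\end{equation*}
We have $q_z\leq4\|\Phi\|^2$ and, by (\ref{sos}), $q_z\leq C\cQ(\Phi)/G(z)$. Use
the first bound for large $z$ and the second for the remaining finitely many $z$.
Since $\beta$ and $G*G$ are summable, the right side is at most
$\delta\|\Phi\|^2+C_\delta\cQ(\Phi)$. It remains to replace $\gamma G\phi$ by
$\Phi$ and $\sqrt Nv$ by $u$. By (\ref{sos}) and (\ref{mass}), each replacement
costs at most $C\|\Phi\|\cQ(\Phi)^{1/2}$.
\end{proof}

\medskip
\begin{proof}[Proof of Theorem \ref{th:kondo}]
\textbf{Step 1} (upper bound). Let $\psi\geq0$ be smooth and supported in a ball
of radius $r_{D_K}$. Put $v_y=\psi(y/R)$, and let $Q$ be the union of the blocks
that meet the support of $v$. Let $\eta\in\C^2\otimes\mathcal S$ be the unit
vector in which the electron points down, the spins in $Q$ point up, and the
other spins are in a ground state of $W_{\Lambda\setminus Q}$. For $y\in Q$ the
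vector $P_y\eta-\theta\eta$ has the electron up and the spin at $y$ lowered.
Hence $\phi_y=\theta^{-1/2}v_yP_y\eta$ satisfies
\begin{equation*}
\|\phi_y\|=v_y,\qquad\langle\phi_y,\phi_{y'}\rangle=\theta v_yv_{y'}\geq0,\qquad
q(y,y')=\theta(v_y-v_{y'})^2 .
\end{equation*}
Let $G_\Lambda$ be the resolvent on the torus and put $\Psi=\gamma G_\Lambda\phi$.
The kernels of $G_\Lambda$ and $G_\Lambda^2$ are the periodizations of those of
$G$ and $G^2$, so they are pointwise larger. From
$\|P\Psi\|^2\geq2\operatorname{Re}\langle\phi,\Psi\rangle-\|\phi\|^2$,
(\ref{BS}) and (\ref{fourier}) we get
\begin{equation*}
\cQ(\Psi)\leq\gamma\|\phi\|^2-\gamma^2\langle\phi,G\phi\rangle
\leq\gamma^2\theta\mu^{-2}\|\nabla v\|^2=ND_K\|\nabla v\|^2 .
\end{equation*}
Moreover
\begin{equation*}
\|\Psi\|^2\geq\gamma^2\Bigl((1-\theta)\sum_xG(x)^2\,\|v\|^2+\theta\|Gv\|^2\Bigr)
=(N+o(1))\|v\|^2 .
\end{equation*}
Add (\ref{cutup}) and optimize over $\psi$. This gives
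$\limsup R^2(E-\epsilon_K)\leq F_{D_K}(\infty)$.

\textbf{Step 2} (the electron avoids unsaturated blocks). Let $\Psi$ be any
uniform state for which $\cE$, formed with (\ref{Qkondo}), is bounded above. By
(\ref{sos}) each $\cQ(\Phi_i)$ is nonnegative, and by (\ref{sumQ}) their sum is
$O(R^{-2})$. Define $u_i$ from $\Phi_i$ as in Lemma \ref{lem:dressed}. We claim
that (\ref{H1}) and (\ref{H2}) hold with $D=D_K$ and every fixed $\kappa$. The
first follows from (\ref{density}).

Fix $i$ and a block $b\subset Q_i$, and write $\phi=P\Phi_i$. Let
$\bar\phi=|b|^{-1}\sum_{y\in b}\phi_y$ and $\nu=|b|^{-1}\sum_{y\in b}v_y^2$. By
the definition of $q$,
\begin{equation*}
\|\bar\phi\|^2\geq\theta\nu-\frac1{2|b|^2}\sum_{y\neq y'\in b}q(y,y').
\end{equation*}
On the other hand $\bar\phi\in V_{i,b}$ by i). The Cauchy--Schwarz inequality and
(\ref{blockbound}) give
\begin{equation*}
\|\bar\phi\|^4=\Bigl|\frac1{|b|}\sum_{y\in b}\langle\phi_y,P_y\bar\phi\rangle\Bigr|^2
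\leq\nu\,\frac1{|b|}\sum_{y\in b}\langle\bar\phi,P_y\bar\phi\rangle
\leq\nu\,\frac{S+m_i(b)+3\tau}{2S+1}\,\|\bar\phi\|^2 .
\end{equation*}
Comparing the two inequalities, we find
\begin{equation*}
(S-m_i(b)-3\tau)\sum_{y\in b}v_y^2\leq\frac C{|b|}\sum_{y\neq y'\in b}q(y,y').
\end{equation*}
Sum over $b$ and use (\ref{paths}) and (\ref{sos}). Then replace $Nv^2$ by
$u_i^2$ with the help of (\ref{mass}). The result is
\begin{equation*}
\sum_x(S-m_i(x))u_i(x)^2\leq
C\Bigl(\ell^2\cQ(\Phi_i)+\tau\|\Phi_i\|^2+\|\Phi_i\|\cQ(\Phi_i)^{1/2}\Bigr).
\end{equation*}
The sum over $i$ of the right side is $o(1)$, because $\ell=o(R)$. Together with
the first inequality in (\ref{mass}), this proves (\ref{H2}).

\textbf{Step 3} (conclusion). For a uniform ground state,
$\cE=R^2(E-\epsilon_K)$, which is bounded above by Step 1. Lemma \ref{lem:cont}
gives $\liminf R^2(E-\epsilon_K)\geq F_{D_K}(\kappa)-CM^{-2}$. Let $M\to\infty$
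and then $\kappa\to\infty$, using Lemma \ref{lem:ball}.
\end{proof}

\begin{remark}
As $K$ goes from $0$ to $\infty$, the factor $D_K$ goes from $1$ to $2S/(2S+1)$.
Since $D_K<1$, the ball is smaller for Kondo coupling than for Hund coupling, by
the factor $D_K^{1/(d+2)}$. The antiferromagnet enters both results only through
its ground state energy per site, which determines $B$.
\end{remark}

\subsection{The shape of the cloud}

A state defines a joint probability distribution for the commuting observables
$X$ and $j_b$. The magnetization seen from the electron, on the scale $R$, is the
random function
\begin{equation*}
\mathbf m(y)=j_b/|b|,\qquad\text{where }b\text{ is the block containing }
X+\lfloor Ry\rfloor,\quad y\in\R^d .
\end{equation*}

\begin{theorem}
\label{th:shape}
Assume either that $K<0$ and $|K|R^2\to\infty$, and put $D=1$, or that $K>0$ is
fixed, and put $D=D_K$. Let $\Psi$ be uniform, with
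$\langle\Psi,H\Psi\rangle\leq E+o(R^{-2})$. Then for all $A,\varepsilon>0$ the
following event has probability tending to one: there is a ball $\cB$ of radius
$r_D$, at distance at most $\varepsilon$ from the origin, such that
\begin{equation*}
\|\mathbf m-S\one_\cB\|_{L^2(\{|y|<A\})}\leq\varepsilon .
\end{equation*}
\end{theorem}

\begin{proof}
Fix $\kappa$ and $M>A+1$. For $K>0$ use the form (\ref{Qkondo}). For $K<0$ use
(\ref{Qweak}) with the minus sign; for large $R$ it is bounded by the form of
$-\Delta+|K|(S-\sigma\cdot\mathbf S_X)$. By Theorems \ref{th:hund} and
\ref{th:kondo}, $\cE\leq F_D(\infty)+o(1)$ in both cases. Step 2 in the proofs of
Theorems \ref{th:weak} and \ref{th:kondo} shows that (\ref{classical}) holds.

For a profile $m$, let $Z(m)$ be the set of points that lie in no open ball $\cB$
of radius $r_D$ with $\|m-S\one_\cB\|_2\leq\varepsilon$. Take $\delta$ and
$\kappa_0$ from Lemma \ref{lem:ball}. For $\kappa\geq\kappa_0$ that lemma implies
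\begin{equation*}
\int_{Z(\tilde m_i)}\psi_i^2\leq\varepsilon\|\psi_i\|_2^2+\frac1\delta
\Bigl(\cF_{D,\kappa}(\psi_i,\tilde m_i)-F_D(\kappa)\|\psi_i\|_2^2\Bigr).
\end{equation*}
Indeed the bracket is nonnegative, and if it exceeds $\delta\|\psi_i\|_2^2$ the
inequality is trivial. Summing over $i$ and using (\ref{classical}),
\begin{equation*}
\sum_i\int_{Z(\tilde m_i)}\rho_i\leq\varepsilon+
\frac{F_D(\infty)-F_D(\kappa)+CM^{-2}}\delta+o(1).
\end{equation*}
For $\kappa$ and $M$ large this is at most $2\varepsilon+o(1)$.

By i), in the state $\Phi_i$ the function $\mathbf m(y)$ differs from
$\tilde m_i(X/R+y)$ by at most $2\tau$ for $|y|<A$. So, for large $R$, the event
of the theorem holds with $2\varepsilon$ in place of $\varepsilon$ unless the
cell $R^{-1}(X+[0,1)^d)$ is contained in $Z(\tilde m_i)$. By ii) it fails with
probability at most $2\varepsilon+o(1)$. The events increase with $\varepsilon$,
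and $\varepsilon$ is arbitrary, so the theorem follows.
\end{proof}

\subsection{Remarks on what remains open}

The transition of Theorem \ref{th:transition} is a statement about the limit
$J\to0$. We do not claim that the energy has a singularity at any fixed $J>0$,
and we do not determine the order of the transition for $d=2$.

For Hund coupling, Theorem \ref{th:hund} covers all strengths. For Kondo coupling
we have treated $K$ of order $R^{-2}$ and $K$ fixed. We have not proved estimates
that are uniform between these two regimes.

Theorem \ref{th:shape} holds for every block size with $R^{3/4}\leq\ell=o(R)$. It
thus shows that the cloud is saturated on all these scales. It does not compare
the directions of the magnetization at points whose distance is of order $R$.

\end{document}
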